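\documentstyle[aps,12pt]{revtex}
\begin{document}
\draft
\title{Universal weak-absorption law for the transmission phase
in disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The phase and the modulus of the transmission amplitude are studied in the
Anderson model with uniform absorption $\eta$. The disorder may have any
smooth distribution and any strength in a chain or a multichannel waveguide.
In higher dimensions it is assumed to localize the waves. No random phase
approximation is made. The generating function of all joint cumulants is
shown to obey a closed differential equation at small $\eta$. Absorption
changes the $m$th cumulant of the phase by $-m\eta\ln(1/\eta)$ times the
energy derivative of the lossless $(m-1)$th cumulant, up to $O(\eta)$. In
particular, it lowers the variance per unit volume by $2\pi n\eta\ln(1/\eta)$,
where $n$ is the density of states. In one-dimensional geometry the next
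singular term is $4\pi^2n^2\eta^2\ln(1/\eta)/\gamma$, where $\gamma$ is the
smallest positive Lyapunov exponent.
\end{abstract}

\pacs{PACS numbers: 42.25.Dd, 72.15.Rn, 05.40.-a}

\newpage

The theory of waves in lossy one-dimensional random media goes back to the
calculation of the reflectance by Kohler and Papanicolaou \cite{KP}. The
statistics of the transmittance $T$ were found in Ref.~\cite{FPY}, and
Freilikher and Pustilnik \cite{FP} extended the analysis to the accumulated
phase $\theta$ of the transmission coefficient. For weak white-noise disorder,
and within the random phase approximation (RPA), they obtained a nearly
Gaussian distribution with
\begin{equation}
{\rm var}\,\theta=\frac Ll\left[\frac32+\beta e^{2\beta}{\rm Ei}(-2\beta)\right]
=\frac Ll+\frac14{\rm var}\ln T,\qquad \beta=\frac l{l_a}.  \label{rpa}
\end{equation}
Here $L$ is the length of the sample, $l$ the scattering length and $l_a$ the
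absorption length. According to Eq.~(\ref{rpa}), losses make the phase less
random.

Later work went beyond RPA in several directions. The cumulants of $\ln T$ in
lossless wires were calculated outside the weak-disorder limit \cite{ST}.
Simulations of absorbing systems showed that the RPA variance of $\ln T$ is
accurate inside a band and fails near its edges \cite{DYL}. Recently Fyodorov
\cite{F} found the stationary distribution of the boundary admittance of an
absorbing multichannel white-noise wire, and deduced from it the density of
states and the sum of the Lyapunov exponents. That solution uses the special
structure of Gaussian white noise. For general random potentials there are
central limit theorems for spectral statistics \cite{CLT}. We know of no
result, however, for the dependence of the phase fluctuations on absorption in
such potentials.

We ask in this paper which features of Eq.~(\ref{rpa}) survive for strong or
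non-Gaussian disorder, for many channels, and in more than one dimension. We
prove that its two leading singular terms at weak absorption hold exactly in
one-dimensional geometry, and that the first of them holds in any dimension
[Eqs.~(\ref{var}) and (\ref{second})]. Moreover, the first term is the lowest
member of a law that governs all joint cumulants of $\theta$ and $\ln T$
[Eqs.~(\ref{sol})--(\ref{amp})].

Consider the lattice ${\bf Z}^d\times\{1,\dots,W\}$ and the operator $H=V-A$,
where $A$ is the nearest-neighbor adjacency matrix. For $d=1$ this is a chain
($W=1$) or a waveguide. Absorption enters through the complex energy
$z=E+i\eta$, $0\le\eta\le1/2$, and we write $\lambda=\ln(1/\eta)$. The site
potentials $V_x$ are independent. Their common density satisfies, for some
$\mu>0$,
\begin{equation}
|\rho^{(r)}(v)|\le C_r(1+|v|)^{-1-\mu},\qquad r=0,1,2,\dots  \label{rho}
\end{equation}
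This includes Gaussian, Cauchy and smooth bounded disorder.

The sample is $\Lambda=\{1,\dots,L\}^d\times\{1,\dots,W\}$. Each site of the
faces $x_1=1$ and $x_1=L$ is attached to a lossless single-mode lead with a
fixed wavenumber $k\in(0,\pi)$. Eliminating the leads adds $-e^{ik}$ to the
diagonal entries at these sites. Let $H_\Lambda$ be the resulting matrix and
$G=(H_\Lambda-z)^{-1}$. The transmission matrix $t$ is a nonrandom multiple of
the block of $G$ connecting the two faces \cite{FL}. Since $H_\Lambda$ is block
tridiagonal with off-diagonal blocks $-1$, the determinant of this block of $G$
is $1/\det(H_\Lambda-z)$. Therefore
\begin{equation}
X=-\ln\det(H_\Lambda-z)=u+i\theta
\end{equation}
gives, up to nonrandom constants, $u=\frac12\ln T$ with $T=\det tt^\dagger$,
and the total phase $\theta=\arg\det t$. The logarithm is continued from
$z=i\infty$, so the phase is unwrapped. We study
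\begin{equation}
F(s,p;E,\eta)=\lim_{L\to\infty}L^{-d}\ln\left\langle e^{su+p\theta}\right\rangle
=\sum_{j,m}c_{jm}(\eta)\frac{s^jp^m}{j!\,m!}.  \label{F}
\end{equation}
This is a formal power series. Every statement about it, including the limit
and the error estimates, refers to each coefficient separately. The variance
of the phase per unit volume is $c_{02}$. The mean values $c_{10}$ and $c_{01}$
matter only up to additive constants. We put $F_0=F|_{\eta=0}$.

We assume that $E$ lies in a compact interval $J$ of exponential localization.
This means that for some $0<\nu<\min(1,\mu)$
\begin{equation}
\left\langle|G_{xy}|^\nu\right\rangle\le Ce^{-c|x-y|},  \label{loc}
\end{equation}
uniformly in $E\in J$ and $\eta>0$. The bound is required for every
rectangular box of full width $W$, finite or infinite, with or without the
lead terms. Distances are measured in the maximum norm of ${\bf Z}^d$. The
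positive constants $C$ and $c$ may change from line to line, but never depend
on $\eta$, $L$ or the positions of sites.

Condition (\ref{loc}) holds in every dimension when $\sup\rho$ is small
\cite{AM}, and the proof is not affected by the lead terms. For $d=1$ it is no
restriction at all. At real $E$ the fractional moment of $G$ between the center
and the ends of a closed segment decays exponentially, uniformly on compact
energy sets \cite{strip}. The two-constants theorem extends this to $\eta>0$,
because $\ln\langle|G_{xy}|^\nu\rangle$ is subharmonic and bounded above by
Eq.~(\ref{apr}) below. The other cases follow from Eq.~(\ref{apr}) and the
resolvent identity for a closed segment placed between $x$ and $y$.

We begin with estimates that do not use localization and hold for any set of
sites. A superscript in parentheses will indicate deleted sites. By Schur's
formula $1/G_{xx}=V_x-b_x$, where $b_x$ is independent of $V_x$ and
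${\rm Im}\,b_x\ge\eta$. The average over $V_x$ alone then bounds
$|G_{xx}|^\nu$ by $C$ and $|G_{xx}|$ by $C\lambda$. Let $\hat G$ be the
$2\times2$ block of $G$ on two sites $x\ne y$. Since $G$ is symmetric,
\begin{equation}
\det\hat G=G_{xx}G_{yy}-G_{xy}^2=G_{xx}G^{(x)}_{yy}.  \label{det}
\end{equation}
This controls $G_{xy}$ by diagonal entries. Finally, $b_x$ is a bounded term
plus a sum of boundedly many entries of $G^{(x)}$. Altogether,
\begin{equation}
\left\langle|G_{xy}|^\nu+|G_{xx}|^{-\nu}\right\rangle\le C,\qquad
\langle|G_{xx}|\rangle\le C\lambda,\qquad
\langle|\det\hat G|\rangle\le C\lambda^2.  \label{apr}
\end{equation}
In particular $\ln G_{xx}$, whose imaginary part lies in $[0,\pi]$, has bounded
moments of all orders.

For two sites Schur's formula reads
\[
\hat G^{-1}=\left(\begin{array}{cc}V_x&0\\0&V_y\end{array}\right)-\Sigma,\qquad
\Sigma=\left(\begin{array}{cc}\sigma&g\\g&\tau\end{array}\right),
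\]
where $\Sigma$ is independent of $V_x,V_y$ and ${\rm Im}\,\Sigma\ge\eta$. Let
the subscripts 1 and 2 denote real and imaginary parts, and put
$\delta=\det{\rm Im}\,\Sigma=\sigma_2\tau_2-g_2^2$. Then
$\det{\rm Im}\,\hat G=\delta|\det\hat G|^2$. With $\xi=V_x-\sigma_1$, an
elementary integration gives
\begin{equation}
\int dV_y\,\det{\rm Im}\,\hat G=
\frac{\pi\delta}{\tau_2\xi^2+2g_1g_2\xi+\sigma_2(\sigma_2\tau_2+g_1^2-g_2^2)}.
\label{cauchy}
\end{equation}
The right-hand side is $\pi^2\omega$ times a Cauchy probability density in
$\xi$, where
\begin{equation}
\omega=\left(1+|g|^2/\delta\right)^{-1/2}.  \label{omega}
\end{equation}
Its center is $-g_1g_2/\tau_2$ and its half-width is
$[\delta(\delta+|g|^2)]^{1/2}/\tau_2$. Both are at most
$\sigma_2+|g|(\sigma_2/\tau_2)^{1/2}$ in modulus. This calculation is due to
Minami \cite{Min}, and $\omega\le1$ gives his inequality
\begin{equation}
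0\le\langle\det{\rm Im}\,\hat G\rangle\le\pi^2\sup\rho^2.  \label{minami}
\end{equation}

Now we use localization. Let $G^{[\ell]}$ be the Green function of the part of
the system within distance $\ell$ of $x$. By the resolvent identity,
$G_{xx}-G^{[\ell]}_{xx}$ is a sum of $O(\ell^{d-1})$ products
$G^{[\ell]}_{xw}G_{w'x}$ with $|w-x|=\ell$. Its moment of order $\nu/2$ is
therefore at most $Ce^{-c\ell}$. Let $\|\cdot\|_q$ be the $L^q$ norm with
respect to the disorder. For every finite $q$, with constants depending on $q$,
\begin{eqnarray}
&&\|G_{xx}-G^{[\ell]}_{xx}\|_q\le C\eta^{-1}e^{-c\ell},\qquad
\|G_{xy}\|_q\le C\eta^{-1}e^{-c|x-y|},  \label{local1}\\
&&\|\ln G_{xx}-\ln G^{[\ell]}_{xx}\|_q\le Ce^{-c\ell}.  \label{local2}
\end{eqnarray}
The first line follows from $|G_{xy}|\le1/\eta$. For the second, the bound on
$\langle|G_{xx}|^{-\nu}\rangle$ shows that $G^{[\ell]}_{xx}/G_{xx}$ is
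exponentially close to 1 outside an event of exponentially small probability.
On that event we use the moments of the logarithms. Equation (\ref{local2})
remains true at $\eta=0$, where it also defines $\ln G_{xx}$ for the infinite
lattice.

To expand $X$ in local terms we use the martingale decomposition familiar from
central limit theorems. Order the sites lexicographically, and let
$\langle\cdot\rangle_{\le x}$ and $\langle\cdot\rangle_{<x}$ be averages with
the potentials at the indicated sites held fixed. By Cramer's rule
$X-\ln G_{xx}$ does not depend on $V_x$. Hence
\begin{equation}
X-\langle X\rangle=\sum_{x\in\Lambda}D_x,\qquad
D_x=\langle\ln G_{xx}\rangle_{\le x}-\langle\ln G_{xx}\rangle_{<x}.
\label{mart}
\end{equation}
Let each $\zeta_x$ stand for $D_x$, $G_{xx}$ or the complex conjugate of one of
them. If $j$ of $N$ such variables are Green functions, their joint cumulant
obeys
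\begin{equation}
|\kappa(\zeta_{x_1},\dots,\zeta_{x_N})|\le
C\eta^{-j}e^{-c\,{\rm diam}\{x_1,\dots,x_N\}}.  \label{cluster}
\end{equation}
Indeed, the sites split into two groups at a distance of at least
${\rm diam}/N$. Replace each $G$ by $G^{[\ell]}$ with $2\ell$ just below this
distance. The two groups become independent and the cumulant vanishes. The
error is bounded by Eqs.~(\ref{local1}), (\ref{local2}) and H\"older's
inequality.

It follows that every joint cumulant of $X$, ${\rm Tr}\,G$ and their
conjugates, other than $\langle X\rangle$ itself, converges after division by
$L^d$. The limit is a linear combination of sums over the infinite lattice,
\begin{equation}
\Phi(z)=\sum_{x_2,\dots,x_N}\kappa(\zeta_o,\zeta_{x_2},\dots,\zeta_{x_N}),
\label{Phi}
\end{equation}
where $o$ runs over the $W$ sites above the origin of ${\bf Z}^d$. For $j=0$
the convergence is uniform, and the limit is continuous, down to $\eta=0$. For
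$j>0$ the convergence is locally uniform in $\eta>0$. The mean values are fixed
by $\partial_zX={\rm Tr}\,G$. Thus $F$ exists and does not depend on the leads.
Also, the cumulants of order $N\ge3$ of $L^{-d/2}(X-\langle X\rangle)$ tend to
zero, so $u$ and $\theta$ are asymptotically jointly Gaussian. From now on $G$
refers to the infinite lattice.

Next we show that these sums are smooth along the real axis, uniformly in the
absorption:
\begin{equation}
|\partial_E^r\Phi|\le C\eta^{-j},\qquad r=0,1,2,\dots  \label{smooth}
\end{equation}
The idea of moving energy derivatives onto $\rho$ comes from work on the
density of states \cite{DKM}. Let $\Phi_\ell$ be the sum (\ref{Phi}) with every
$G$ replaced by $G^{[\ell]}$. By the preceding estimates,
$|\Phi-\Phi_\ell|\le C\eta^{-j}e^{-c\ell}$ on $J$.

Conditional averages and products of averages can be written with independent
copies of the potential. Then $\Phi_\ell$ is a sum of polynomially many
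integrals over $O(\ell^d)$ variables. Each integrand is a product of factors
$G^{[\ell]}_{xx}$, $\ln G^{[\ell]}_{xx}$ and their conjugates, and depends on
$E$ only through the differences $V_w-E$. After a shift of the integration
variables, $\partial_E^r$ acts on the densities and produces $O(\ell^{dr})$
terms. The bounds (\ref{apr}) used only the case $r=0$ of Eq.~(\ref{rho}), so
they also hold with the weights $|\rho^{(r)}|$. Hence
$|\partial_E^r\Phi_\ell|$ is at most $C\eta^{-j}$ times a power of $\ell$. Now
apply the interpolation inequality for maximum norms on $J$,
\begin{equation}
\|h^{(r)}\|\le C\left(\|h\|+\|h\|^{1-r/r'}\|h^{(r')}\|^{r/r'}\right),
\qquad r<r',  \label{LK}
\end{equation}
to $h=\Phi_{\ell+1}-\Phi_\ell$ with $r'=2r$. The result decays exponentially in
$\ell$, and summation gives Eq.~(\ref{smooth}).

If $\Phi$ contains no conjugated variable, it is holomorphic in $z$. Then
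Eq.~(\ref{smooth}) bounds all its $z$ derivatives by $C\eta^{-j}$. Integrating
$j+1$ times in $\eta$ shows that all of them are in fact bounded up to the real
axis. This applies to $\langle G_{oo}\rangle$, to $\sum_y\kappa(G_{oo},G_{yy})$
and to $\sum_y\kappa(D_o,D_y)$. We write
\[
M(z)=\sum_o\langle G_{oo}\rangle,\qquad
n_o=\pi^{-1}{\rm Im}\langle G_{oo}(E+i0)\rangle,\qquad n=\sum_on_o ,
\]
so that $n$ is the density of states per unit volume of ${\bf Z}^d$. We
conclude that all the derivatives $\partial_E^rF$, $r\ge1$, are bounded for
$E\in J$ and $0\le\eta\le1/2$.

We can now derive the equation for $F$. Take $s$ and $p$ real and put
$\alpha=(s-ip)/2$, so that $su+p\theta=\alpha X+\bar\alpha\bar X$. With
$Y=\sum_x(\alpha D_x+\bar\alpha\bar D_x)$ define the formal series
\[
[P]=\sum_{N\ge0}\frac1{N!}\kappa(P,Y,\dots,Y),\qquad
[P;Q]=\sum_{N\ge0}\frac1{N!}\kappa(P,Q,Y,\dots,Y),
\]
where $Y$ is repeated $N$ times and the sums over sites are taken outside the
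cumulants. These are the mean and the covariance with the weight $e^Y$.
Differentiating at finite $L$ and passing to the limit gives
\begin{equation}
\partial_zF=\alpha\sum_o[G_{oo}],\qquad
\partial_z\partial_{\bar z}F=\alpha\bar\alpha\sum_{o,y}[G_{oo};\bar G_{yy}].
\label{der}
\end{equation}
The last sum is real. The key step is that, for every $\epsilon>0$,
\begin{equation}
\sum_{o,y}[G_{oo};\bar G_{yy}]=\frac1\eta\sum_o[{\rm Im}\,G_{oo}]
+O(\eta^{-\epsilon}).  \label{key}
\end{equation}

To prove this, fix an order in $s$ and $p$. On the right-hand side use the
identity ${\rm Im}\,G_{oo}=\eta\sum_y|G_{oy}|^2$. By Eqs.~(\ref{cluster}) and
(\ref{local1}) we may restrict first the sum defining $Y$, and then the sum
over $y$, to distances at most $K\lambda$ from $o$. For a large constant $K$
this changes each side by $O(1)$. Since $[P;Q]=[PQ]-[P][Q]$ and $Y$ is real,
the difference of the two restricted sums has the real part
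\begin{equation}
\sum_o\sum_{|y|\le K\lambda}
\left([U_{oy}]-{\rm Re}\,[G_{oo}][\bar G_{yy}]\right),\qquad
U_{oy}={\rm Re}\,(G_{oo}\bar G_{yy})-|G_{oy}|^2.  \label{diff}
\end{equation}
Here $U_{oo}=0$, and for $y\ne o$ direct expansion gives
\[
U_{oy}=2\det{\rm Im}\,\hat G+{\rm Re}\det\hat G .
\]
By Eqs.~(\ref{apr}) and (\ref{minami}), $\|U_{oy}\|_1\le C\lambda^2$ and
$\|G_{oo}\|_1\le C\lambda$. We also have $|U_{oy}|\le2\eta^{-2}$ and
$|G_{oo}|\le\eta^{-1}$. Both variables thus have $L^q$ norm
$O(\eta^{-\epsilon})$ when $q>1$ is close enough to 1. The $D_x$ have bounded
moments of all orders. By H\"older's inequality, every cumulant in
Eq.~(\ref{diff}) is $O(\eta^{-\epsilon})$. Their number is bounded by a power
of $\lambda$ and $\epsilon$ is arbitrary, so Eq.~(\ref{key}) follows.

The first term in Eq.~(\ref{key}) is expressed through first derivatives of
$F$. Indeed, Eq.~(\ref{der}) and its conjugate give
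\[
\alpha\bar\alpha\sum_o[{\rm Im}\,G_{oo}]
=\frac{\bar\alpha\partial_zF-\alpha\partial_{\bar z}F}{2i}
=\frac{p\,\partial_EF-s\,\partial_\eta F}4 .
\]
We arrive at the closed equation
\begin{equation}
\eta\left(\partial_E^2+\partial_\eta^2\right)F+s\,\partial_\eta F
-p\,\partial_EF=O(\eta^{1-\epsilon}),  \label{epd}
\end{equation}
valid uniformly on $J$. Its left-hand side is of Euler--Poisson--Darboux type
and contains no parameter of the model.

Let us solve it. The derivative $\partial_E^2F$ is bounded, and the
coefficients of $\eta^{\pm s}=e^{\mp s\lambda}$ are powers of $\lambda$.
Therefore
\begin{equation}
\partial_\eta\left(\eta^s\partial_\eta F\right)
=\eta^{s-1}p\,\partial_EF+O(\eta^{-\epsilon}).  \label{ode}
\end{equation}
As $\partial_EF$ is bounded, one integration starting from $\eta=1/2$ gives
$\partial_\eta F=O(\eta^{-\epsilon})$. Hence $F-F_0=O(\eta^{1-\epsilon})$ on
$J$. Inequality (\ref{LK}) with $r=1$ and large $r'$ then gives
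$\partial_EF-\partial_EF_0=O(\eta^{1-\epsilon})$. We may thus replace $F$ by
$F_0$ on the right-hand side of Eq.~(\ref{ode}). Two integrations now yield
the main result,
\begin{equation}
F=F_0+\eta\left(B\,\eta^{-s}-p\,\partial_EF_0\,\frac{\eta^{-s}-1}s\right)
+O(\eta^{2-\epsilon}).  \label{sol}
\end{equation}
The integration constant $B(s,p;E)$ is a formal series independent of $\eta$.
Its linear terms follow from Eq.~(\ref{der}):
\[
B=-\pi n\,s+p\,{\rm Re}\,M(E+i0)+\mbox{higher-order terms}.
\]

At $s=0$ the logarithmic term of Eq.~(\ref{sol}) does not involve $B$. For
every $m\ge2$ the cumulants of the phase satisfy
\begin{equation}
c_{0m}(\eta)=c_{0m}(0)-m\,\frac{\partial c_{0,m-1}(0)}{\partial E}\,
\eta\ln\frac1\eta+O(\eta).  \label{phase}
\end{equation}
To this accuracy, absorption acts on the generating function of the phase as a
shift of the energy by $-p\eta\ln(1/\eta)$. At $p=0$ we find, for every
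$j\ge2$,
\begin{equation}
c_{j0}(\eta)=c_{j0}(0)-j\pi n\,\eta\ln^{j-1}\frac1\eta
+O\left(\eta\ln^{j-2}\frac1\eta\right).  \label{amp}
\end{equation}
The power $\eta^{1-s}$ behind Eq.~(\ref{amp}) is the one produced by a single
level near $E$, as in the theory of negative moments of spectral determinants
\cite{BK}. Since $\partial_Ec_{01}(0)=\pi n$, the variance of the phase is
\begin{equation}
c_{02}(\eta)=c_{02}(0)-2\pi n\,\eta\ln\frac1\eta+a\eta+O(\eta^{2-\epsilon}),
\label{var}
\end{equation}
with a constant $a$. Equation (\ref{ode}) also gives
$\partial_\eta c_{02}=-2\pi n\lambda+O(1)$. Weak absorption therefore strictly
reduces the phase variance at every localized energy with $n>0$, however strong
the disorder. Equation (\ref{phase}) shows in addition that the third cumulant
changes whenever the lossless variance varies with energy. This effect is
absent from the RPA equation of Ref.~\cite{FP}, which is even in $\theta$.

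Smoothness of $\rho$ was needed only for derivatives with respect to $E$.
Suppose that Eq.~(\ref{rho}) holds only for $r=0$, as for the box distribution.
Then Eqs.~(\ref{sol})--(\ref{var}) remain true after integration over $E$ with
any smooth weight supported inside $J$. In the proof, the energy derivatives
are simply moved onto that weight.

The relation between the two variances in Eq.~(\ref{rpa}) also has a general
form. We have
\begin{equation}
c_{20}-c_{02}+2ic_{11}=\sum_{o,y}\kappa(D_o,D_y),  \label{harm}
\end{equation}
and we showed that this function is holomorphic in $z$ and smooth up to the
real axis. The variances of $\theta$ and of $\frac12\ln T$ thus have identical
singular parts to all orders in $\eta$, and their covariance has none.

We turn to the next singular term of the variance, with Eq.~(\ref{rho}) again
assumed for all $r$. At order $p^2$, Eq.~(\ref{der}) reads
\[
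\left(\partial_E^2+\partial_\eta^2\right)c_{02}
=4\sum_{o,y}\kappa({\rm Im}\,G_{oo},{\rm Im}\,G_{yy})
+2\,{\rm Re}\sum_{o,y}\kappa(G_{oo},G_{yy}).
\]
The last sum and $\partial_E^2c_{02}$ are bounded. In the first sum we add and
subtract $({\rm Im}\,G_{oy})^2$ and use
\[
2\sum_{o,y}\langle({\rm Im}\,G_{oy})^2\rangle
=\eta^{-1}{\rm Im}\,M-{\rm Re}\,M'=\pi n/\eta+O(1).
\]
This gives
\begin{eqnarray}
&&\partial_\eta^2c_{02}=2\pi n/\eta-4\pi^2{\cal V}(\eta)+O(1),  \label{d2}\\
&&\pi^2{\cal V}=\sum_{o,y}\left(
\langle{\rm Im}\,G_{oo}\rangle\langle{\rm Im}\,G_{yy}\rangle
-\langle\det{\rm Im}\,\hat G\rangle\right),  \nonumber
\end{eqnarray}
where $\hat G$ belongs to the pair $o,y$ and the determinant is zero for $y=o$.
Each term of ${\cal V}$ is bounded, by Eq.~(\ref{minami}). The terms with
$|y|>K\lambda$ add up to $O(1)$, by Eqs.~(\ref{local1}) and (\ref{cluster}).
Hence $|{\cal V}|\le C\lambda^d$. Physically, ${\cal V}/n^2$ is the volume
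within which two localized levels with spacing $\eta$ repel each other. This
picture and its logarithmic length scale are due to Mott and to Sivan and Imry
\cite{Mott}. We derive the estimate that we need directly from
Eq.~(\ref{cauchy}).

Fix $E$. In what follows, limits of random variables are in probability as
$\eta\to0$ and $|y|\to\infty$. ``Tight'' means bounded in probability,
uniformly in $\eta$ and $y$. The entries of $\hat G^{-1}$ are tight by
Eq.~(\ref{apr}), and ${\rm Im}\,G_{oo}/\eta=\sum_w|G_{ow}|^2$ is tight by
Eq.~(\ref{loc}). From
${\rm Im}\,\Sigma=\hat G^{-1}({\rm Im}\,\hat G)(\hat G^\dagger)^{-1}$ we see
that ${\rm Im}\,\Sigma/\eta$, which is at least 1, is tight as well.
Furthermore $g=G_{oy}/\det\hat G$, and $\ln|\det\hat G|$ is tight by
Eq.~(\ref{det}). Hence $g\to0$, and
\begin{equation}
\ln\left(|g|/\sqrt\delta\right)-\ln\left(|G_{oy}|/\eta\right)
\quad\mbox{is tight}.  \label{tight}
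\end{equation}

The center and the width in Eq.~(\ref{cauchy}) therefore tend to zero. The
same is true with the two sites interchanged. Since $\rho$ is bounded and
uniformly continuous,
\[
\langle\det{\rm Im}\,\hat G\rangle
=\pi^2\langle\rho(\sigma_1)\rho(\tau_1)\,\omega\rangle+o(1).
\]
We also have $b_o-\sigma=g^2G^{(o)}_{yy}\to0$, and likewise $b_y-\tau\to0$. The
variables $b_o$ and $b_y$ become independent, by Eqs.~(\ref{local2}) and
(\ref{apr}). Since ${\rm Im}\,b_o\to0$, averaging ${\rm Im}\,G_{oo}$ over $V_o$
gives $\langle\rho({\rm Re}\,b_o)\rangle\to n_o$. It follows that
$\langle\rho(\sigma_1)\rho(\tau_1)\rangle=n_on_y+o(1)$, where $n_y$ depends
only on the transverse coordinate of $y$. Therefore
\begin{equation}
{\cal V}=\sum_o\sum_{0<|y|\le K\lambda}
\langle\rho(\sigma_1)\rho(\tau_1)(1-\omega)\rangle+o(\lambda^d).  \label{V}
\end{equation}
By Eqs.~(\ref{omega}) and (\ref{tight}), a pair contributes $n_on_y$ when
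$|G_{oy}|\gg\eta$, and nothing when $|G_{oy}|\ll\eta$.

To count such pairs we need lower bounds on individual entries of $G$. Put
$\ln_\pm v=\max(0,\pm\ln v)$. We claim that for neighboring sites $x,x'$ and
any $y$
\begin{equation}
\left\langle\ln_+|G_{xy}/G_{x'y}|\right\rangle\le C.  \label{harnack}
\end{equation}
As in Ref.~\cite{BGV}, we treat $G$ as a rational function of single
potentials. For constants with $\max(|P|,|Q|)=1$, the probability that
$|PV+Q|<\epsilon$ is at most $C\epsilon^c$. This follows from the bound on
$\rho$ if $|P|\ge\sqrt\epsilon$, and from its tail otherwise. For general
constants we obtain
\begin{equation}
\langle\ln_-|PV+Q|\rangle\le C+\ln_-\max(|P|,|Q|).  \label{affine}
\end{equation}

Let $\Sigma$ now belong to the pair $x,x'$. Then $g$ equals 1 plus the sum of
the entries of $G^{(x,x')}$ between neighbors of $x$ and neighbors of $x'$. For
a neighbor $w\ne x'$ of $x$, the rank-one formula gives
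$g=g^{(w)}+Q/(V_w-b_w)$. Here $b_w$ is taken with $x,x'$ deleted, and
$g^{(w)}$, $Q$, $b_w$ are independent of $V_w$. By Eqs.~(\ref{affine}) and
(\ref{apr}), $\langle\ln_-|g|\rangle\le C+\langle\ln_-|g^{(w)}|\rangle$.
Deleting all these neighbors in turn leaves $g=1$. Hence
$\langle\ln_-|g|\rangle\le C$.

Next, the column $(G_{xy},G_{x'y})$ equals $\hat G$ applied to a vector
$(h,h')$ that is independent of $V_x$ and $V_{x'}$. Therefore
\[
\frac{G_{xy}}{G_{x'y}}=\frac{(V_{x'}-\tau)h+gh'}{gh+(V_x-\sigma)h'},
\]
and we may normalize $\max(|h|,|h'|)=1$. The numerator has bounded
$\langle\ln_+|\cdot|\rangle$. The denominator is $PV_x+Q$ with
$\max(|P|,|Q|)\ge\min(1,|g|)/(1+|\sigma|)$, so Eq.~(\ref{affine}) proves
Eq.~(\ref{harnack}). Following a path from $y$, where $G_{yy}\ne0$, we see that
the ratios are almost surely well defined, and that
\begin{equation}
\langle\ln_-|G_{oy}|\rangle\le C(1+|y|).  \label{lower}
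\end{equation}

Suppose that $n>0$, and choose $o$ with $n_o>0$. For $|y|\le\epsilon\lambda$,
Eq.~(\ref{lower}) gives $|G_{oy}|>\eta^{1/2}$ with probability at least
$1-C\epsilon-o(1)$. If $\epsilon$ is small, each distant site $y$ in this range
with the same transverse coordinate as $o$ contributes at least $n_o^2/2$ to
Eq.~(\ref{V}). The other terms are nonnegative. In every dimension we therefore
have, for small $\eta$,
\begin{equation}
c\lambda^d\le{\cal V}\le C\lambda^d.  \label{order}
\end{equation}

For $d=1$ the coefficient can be found. The identity
$G(z)-G(z')=(z-z')G(z)G(z')$ and Eq.~(\ref{loc}) give
\begin{equation}
\left\langle|G_{xy}(z)-G_{xy}(z')|^{\nu/2}\right\rangle
\le C|z-z'|^{\nu/2}e^{-c|x-y|}.  \label{lip}
\end{equation}
Thus $G(E+i0)$ exists as a limit in probability. It satisfies
Eqs.~(\ref{loc}), (\ref{harnack}) and (\ref{lower}), by Fatou's lemma.

The $W$ columns of $G(E+i0)$ labeled by the sites $o$ solve the wave equation
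for $x_1>0$ and decay exponentially. They are linearly independent. Indeed, the
determinant of the block $G_{oo'}$ is a product of $W$ diagonal Green functions
with deleted sites, so its logarithm is tight by Eq.~(\ref{apr}). The transfer
matrices are symplectic, and these columns therefore span their stable
subspace. By Oseledets' theorem \cite{BL}, the largest entry in two consecutive
cross sections decays exactly at the rate $\gamma$, the smallest positive
Lyapunov exponent. By Eq.~(\ref{harnack}) and the symmetry of $G$, the
logarithms of the ratios of these entries are tight. Hence, for every $o$ and
in both directions,
\[
-|y|^{-1}\ln|G_{oy}(E+i0)|\to\gamma .
\]

Equation (\ref{lip}) also gives $|G_{oy}(z)-G_{oy}(E+i0)|/\eta\to0$.
Consequently $\omega\to0$ for $|y|\le(1-\epsilon)\lambda/\gamma$, and
$\omega\to1$ for $|y|\ge(1+\epsilon)\lambda/\gamma$. Each cross section in the
first range contributes $n^2+o(1)$ to Eq.~(\ref{V}). The intermediate range
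contributes $O(\epsilon\lambda)$. Thus
${\cal V}=2n^2\lambda/\gamma+o(\lambda)$. Integrating Eq.~(\ref{d2}) twice, we
obtain for a chain or waveguide, at any energy and any disorder strength,
\begin{equation}
\lim_{L\to\infty}\frac{{\rm var}\,\theta}L=c_{02}(0)+a\eta
-\left(2\pi n\eta+\frac{4\pi^2n^2\eta^2}\gamma\right)\ln\frac1\eta
+o\left(\eta^2\ln\frac1\eta\right).  \label{second}
\end{equation}
For $d\ge2$ and $n>0$, Eq.~(\ref{order}) shows that the remainder in
Eq.~(\ref{var}) is negative and of exact order $\eta^2\ln^d(1/\eta)$. By
Eq.~(\ref{harm}), the same statements hold for $\frac14{\rm var}\ln T$, with
other values of the two constants $c_{02}(0)$ and $a$.

To compare with RPA, define $1/l=2\gamma$ and $1/l_a=2\pi n\eta$. In the model
of Ref.~\cite{FP} one has $\gamma=1/2l$, $n=1/2\pi k$ and $\eta=k/l_a$, so
these are the lengths used there. The singular part of Eq.~(\ref{second})
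becomes
\[
-\frac1l\left(\beta+2\beta^2\right)\ln\frac1\beta,\qquad
\beta=\frac{\pi n\eta}\gamma .
\]
These are precisely the first two logarithmic terms in the expansion of
Eq.~(\ref{rpa}). They hold even where the phase of the reflection coefficient
is far from uniform, provided that the exact $n$ and $\gamma$ are used. Our
result has a different range from Eq.~(\ref{rpa}). It is an expansion in $\eta$
at fixed disorder on a lattice. It does not give the variance at large $\beta$,
and it does not evaluate the nonuniversal constants $c_{02}(0)$ and $a$.

In summary, weak absorption affects the transmission statistics of localized
waves in a universal way. The joint cumulants of the phase and of $\ln T$ obey
the model-independent equation (\ref{epd}), whose solution is Eq.~(\ref{sol}).
The leading change of each cumulant of the phase is fixed by the preceding
lossless cumulant. The suppression of the variance predicted by RPA is thereby
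proved for arbitrary disorder strength, for any number of channels, and in any
dimension under the localization condition (\ref{loc}). Its leading coefficient
is given by the density of states. In one-dimensional geometry the next one is
given by the density of states and the localization length.

\end{document}
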